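\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\K}{\mathbb K}
\newcommand{\Mob}{\textup{M\"ob}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\hH}{\widehat{\mathcal H}}

\begin{document}

\title[A short proof of the product formula]{A short proof of the product formula for\\ homogeneous characteristic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Homogeneous operator, associator, characteristic function, unitary dilation, M\"obius group, projective representation}
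\subjclass[2020]{Primary 47A20, 47A45; Secondary 20C25}

\begin{abstract}
A theorem of Bagchi, Hazra and Misra says that a completely non-unitary
contraction has an associated projective representation of the M\"obius group
exactly when its characteristic function factors as
$\theta(z)=\pi_*(\varphi_z)^*C\pi(\varphi_z)$. Here $\pi,\pi_*$ are projective
representations with the same multiplier, $C$ intertwines them on the
rotations, and $\varphi_z$ is the involution exchanging $0$ and $z$.

We give a short proof of both implications. It also yields their formulae for
$\pi$ and $\pi_*$, and their decomposition of the representation associated
with the minimal unitary dilation. The proof rests on the observation that the
product formula says that multiplication by $\theta$ intertwines
$\pi\otimes\Lambda$ with $\pi_*\otimes\Lambda$, where $\Lambda$ is the natural
action of the M\"obius group on $L^2(\T)$. We also show that the hypothesis on
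rotations is redundant.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, Hilbert spaces are separable and over the complex field, and
operators are bounded. We write $\Mob$ for the group of holomorphic
automorphisms of the unit disc $\D$, and $\K$ for its subgroup of rotations. For
$z\in\D$, the involution $\varphi_z\in\Mob$ is given by
$\varphi_z(w)=(z-w)/(1-\bar zw)$.

By a \emph{representation} we mean a Borel map $\sigma$ from $\Mob$ to the
unitary group of a Hilbert space, with its strong topology, such that
$\sigma(\id)=I$ and
\begin{equation}\label{rep}
\sigma(\varphi_1\varphi_2)=m(\varphi_1,\varphi_2)\,\sigma(\varphi_1)\sigma(\varphi_2)
\end{equation}
for a function $m$ with values in the unit circle $\T$. This function is the
\emph{multiplier} of $\sigma$. Representations with the same multiplier are
called \emph{compatible}; the representation on the zero space is regarded as
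having every multiplier. We say that $\sigma$ is \emph{associated} with a
contraction $T$ if
\[
\sigma(\varphi)^*T\sigma(\varphi)=\varphi(T),\qquad\varphi\in\Mob ,
\]
and we call $T$ an \emph{associator} if such a $\sigma$ exists. An associator is
\emph{homogeneous}, that is, unitarily equivalent to all its M\"obius
transforms. For irreducible operators the two notions agree
\cite[Theorem 2.2]{shift}. A contraction is \emph{completely non-unitary} (cnu)
if it has no non-zero unitary direct summand, and \emph{pure} if it strictly
decreases the norm of every non-zero vector.

Homogeneous contractions were studied by means of the Sz.-Nagy--Foias theory in
\cite{CM} and \cite{con}. In particular, Clark and Misra \cite{CM} extended a
representation $\sigma$ associated with $T$ to a representation $\hat\sigma$
associated with the minimal unitary dilation of $T$. Bagchi and Misra
\cite{survey} found that the characteristic function of an irreducible
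homogeneous contraction has the form
\begin{equation}\label{product}
\theta(z)=\pi_*(\varphi_z)^*\,C\,\pi(\varphi_z),\qquad z\in\D,
\end{equation}
with $\pi,\pi_*$ compatible and $C$ a pure contraction intertwining $\pi|_\K$
and $\pi_*|_\K$. The definitive result is due to Bagchi, Hazra and Misra
\cite[Theorem 4.8]{BHM}: formula \eqref{product} characterizes the associators
among all cnu contractions. They also expressed the \emph{companions}
$\pi,\pi_*$ in terms of $\sigma$, and proved \cite[Theorems 4.1, 4.4, 4.5]{BHM}
that
\begin{equation}\label{dilation}
\hat\sigma=(\pi\otimes D_1^+)\oplus\sigma\oplus(\pi_*\otimes D_1^-),
\end{equation}
where $D_1^\pm$ are the representations on the Hardy space and on its orthogonal
complement in $L^2(\T)$. (All our references to the text of \cite{BHM} are to the
2019 arXiv version.)

The purpose of this note is to prove these results more simply. The hard part in
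\cite{BHM} is to recover $\sigma$ from \eqref{product}. For each $\varphi$, the
dilations of $T$ and $\varphi(T)$ are compared there through their block
matrices, and this produces a unitary $\sigma(\varphi)$. To obtain \eqref{rep}
and measurability, this unitary is then computed, with all its signs, on a total
set constructed from a density lemma for the disc algebra.

We work with the dilation of $T$ alone, and we keep $D_1^+$ and $D_1^-$ together
as a single representation $\Lambda$ on $L^2(\T)$. The dilation space contains
two copies of vector valued $L^2$, and the inner products between them are given
by multiplication by $\theta$. Formula \eqref{product} says that
$\pi\otimes\Lambda$ and $\pi_*\otimes\Lambda$, acting on the two copies, preserve
these inner products. They therefore combine into one representation, and
$\sigma$ is a subrepresentation of it. There is no need to compute $\sigma$ or
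any cocycle. In the other direction, two elementary identities show that
$\hat\sigma$ acts on the two copies in just this way. This gives the companions,
their multiplier, \eqref{product} and \eqref{dilation} all at once.

The tools are classical. The two copies of $L^2$ are the Fourier representations
of \cite[Chapter VI]{NF}, used here in the coordinate-free manner of \cite{AA}
and \cite{NV}. Combining two unitaries along them is the usual way of showing
that $\theta$ determines $T$; we apply it to whole representations. The
construction of $\hat\sigma$ from $\sigma$ is the standard uniqueness argument
for minimal dilations. The passage between \eqref{product} and the covariance of
$\theta$, in Lemma \ref{cov}, is as in \cite{survey} and \cite{BHM}.

Section 2 contains what we need from model theory, and Section 3 contains three
short lemmas on the M\"obius group. The theorems are stated and proved in
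Section 4. That section ends with a complement, not needed for the proofs, which
removes the condition on $\K$ from the converse. No result of \cite{BHM} is used.

\section{Preliminaries from Sz.-Nagy--Foias theory}

\begin{notation}
(a) Let $L^2=L^2(\T)$, with orthonormal basis $e_n(\zeta)=\zeta^n$,
$n\in\mathbb Z$. The $e_n$ with $n\ge0$ span $H^2$, and the others span $H^2_-$.
We view $\cE\otimes L^2$ as a space of $\cE$-valued functions, and write $M$ for
multiplication by $\zeta$ on any such space. A bounded analytic operator valued
function $\eta$ on $\D$ has strong non-tangential limits almost everywhere, and
these determine it \cite[Section V.2]{NF}. Multiplication by these limits is
denoted by $M_\eta$.

(b) For a contraction $T$ on $\cH$, put $D=(I-T^*T)^{1/2}$ and
$D_*=(I-TT^*)^{1/2}$, so that $TD=D_*T$. Let $\cD$ and $\cD_*$ be the closures of
their ranges. The \emph{characteristic function} of $T$ is
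\[
\theta(z)=\Big(-T+\sum_{n\ge1}z^nD_*T^{*(n-1)}D\Big)\Big|_{\cD}:\cD\to\cD_*,
\qquad z\in\D .
\]
Its values are contractions, and $\theta(0)$ is pure \cite[Section VI.1]{NF}.

(c) Let $W$ be the \emph{minimal unitary dilation} of $T$
\cite[Theorem I.4.2]{NF}. It is a unitary on a space $\hH\supseteq\cH$ in which
the vectors $W^nx$ ($n\in\mathbb Z$, $x\in\cH$) are total, and
$P_\cH W^n|_\cH=T^n$ for $n\ge0$. For $f\in C(\T)$ put
$E(f)=P_\cH f(W)|_\cH$. Then $E(\bar f)=E(f)^*$, and $E(f)=f(T)$ if $f$ is
analytic near $\overline\D$.
\end{notation}

We quote one further theorem, which is also quoted in \cite{BHM}. Its only role
is to provide an operator when we are given just a function.

\begin{theorem}[{\cite[Theorem VI.3.1]{NF}}]\label{exist}
Let $\eta$ be an analytic function on $\D$ whose values are contractions from
$\cE$ to $\cE_*$, with $\eta(0)$ pure. Then $\eta$ \emph{coincides} with the
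characteristic function $\theta$ of a cnu contraction: there are unitaries
$u:\cE\to\cD$ and $u_*:\cE_*\to\cD_*$ with $u_*\eta(z)=\theta(z)u$ for all $z$.
\end{theorem}

The next proposition is textbook material \cite[Sections II.1 and VI.2]{NF}. We
prove it so that our normalizations can be checked.

\begin{proposition}\label{model}
There are isometries $\Phi:\cD\otimes L^2\to\hH$ and
$\Phi_*:\cD_*\otimes L^2\to\hH$ such that, for $x\in\cH$ and $f\in C(\T)$,
\[
\Phi(Dx\otimes f)=f(W)(W-T)x,\qquad \Phi_*(D_*x\otimes f)=f(W)(I-WT^*)x .
\]
Both intertwine $M$ with $W$. Moreover:
\begin{enumerate}
\item[(a)] $\Phi_*^*\Phi=M_\theta$;
\item[(b)] $\hH=\Phi(\cD\otimes H^2)\oplus\cH\oplus\Phi_*(\cD_*\otimes H^2_-)$;
\item[(c)] if $T$ is cnu, the ranges of $\Phi$ and $\Phi_*$ span a dense subspace
of $\hH$.
\end{enumerate}
\end{proposition}

\begin{proof}
The vector $W^n(W-T)x$ is orthogonal to $\cH$ for $n\ge0$. For $n\ge1$ it is
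therefore orthogonal to $W\cH$ too, and so to $(W-T)\cH$. Also
$\|(W-T)x\|^2=\|x\|^2-\|Tx\|^2=\|Dx\|^2$. Hence $\Phi$ is a well defined
isometry, and $\Phi(\cD\otimes H^2)\perp\cH$. Since
$\Phi_*(D_*x\otimes e_{-n-1})=W^{*n}(W^*-T^*)x$, the same argument for $T^*$
shows that $\Phi_*$ is an isometry and $\Phi_*(\cD_*\otimes H^2_-)\perp\cH$. The
intertwining is clear from the formulae.

(a) Both sides commute with $M$, so it is enough to compare them on constants.
With $T_n=E(e_n)$, we have
\[
\langle\Phi(Dx\otimes e_0),\Phi_*(D_*y\otimes e_n)\rangle
=\langle(T_{1-n}-T_{-n}T-TT_{-n}+TT_{-n-1}T)x,y\rangle .
\]
The operator on the right is $0$ for $n<0$, is $-D_*^2T$ for $n=0$, and is
$D_*^2T^{*(n-1)}D^2$ for $n>0$. These are the Fourier coefficients of
$D_*\theta D$.

(b) The outer summands are orthogonal by (a), since $M_\theta$ maps
$\cD\otimes H^2$ into $\cD_*\otimes H^2$. By induction, using
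$W^{n+1}x=W^n(W-T)x+W^nTx$, the sum contains $W^n\cH$ for all $n\ge0$. In the
same way it contains $W^{*n}\cH$.

(c) The orthogonal complement of the two ranges reduces $W$, and by (b) it lies
in $\cH$. So it reduces $T$ to a unitary, and must be zero.
\end{proof}

\section{The action of the M\"obius group}

\begin{notation}
For $\varphi\in\Mob$, let $c(\varphi,\cdot)$ be an analytic square root of
$\varphi'$ near $\overline\D$, chosen to be Borel in $\varphi$ and with
$c(\id,\cdot)=1$. Define
\[
\Lambda(\varphi)f=c(\varphi^{-1},\cdot)\,(f\circ\varphi^{-1}),\qquad f\in L^2 .
\]
Each $\Lambda(\varphi)$ is unitary, by a change of variable. The chain rule shows
that $\Lambda$ is a representation whose multiplier $m_0$ takes the values
$\pm1$. Clearly $\Lambda$ is associated with $M$. Both $\Lambda(\varphi)$ and its
inverse $\pm\Lambda(\varphi^{-1})$ preserve $H^2$, so $H^2$ reduces $\Lambda$. We
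put $D_1^+=\Lambda|_{H^2}$ and $D_1^-=\Lambda|_{H^2_-}$.
\end{notation}

\begin{lemma}\label{identities}
If $\psi\in\Mob$ and $A,B$ are contractions on the same space, then
\begin{align*}
\psi(A)-\psi(B)&=c(\psi,A)\,(A-B)\,c(\psi,B),\\
I-\psi(A)\psi(B)^*&=c(\psi,A)\,(I-AB^*)\,c(\psi,B)^*.
\end{align*}
\end{lemma}

\begin{proof}
Write $\psi(z)=(pz+q)/(\bar qz+\bar p)$ with $|p|^2-|q|^2=1$, so that
$c(\psi,z)=\pm(\bar qz+\bar p)^{-1}$. After clearing denominators, the assertions
become
\begin{align*}
(pA+q)(\bar qB+\bar p)-(\bar qA+\bar p)(pB+q)&=A-B,\\
(\bar qA+\bar p)(\bar qB+\bar p)^*-(pA+q)(pB+q)^*&=I-AB^*,
\end{align*}
and these hold on expanding.
\end{proof}

Let $\pi$ and $\pi_*$ be compatible representations on $\cE$ and $\cE_*$. For an
operator $X:\cE\to\cE_*$, put $X^\varphi=\pi_*(\varphi)^*X\pi(\varphi)$. The two
multipliers cancel, so $(X^\varphi)^\psi=X^{\varphi\psi}$.

\begin{lemma}\label{cov}
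For a bounded analytic function $\theta$ on $\D$ whose values are operators from
$\cE$ to $\cE_*$, the following are equivalent:
\begin{enumerate}
\item[(i)] $M_\theta$ intertwines $\pi\otimes\Lambda$ with $\pi_*\otimes\Lambda$;
\item[(ii)] $\theta(z)^\varphi=\theta(\varphi^{-1}(z))$ for all $z\in\D$ and
$\varphi\in\Mob$;
\item[(iii)] $\theta(z)=C^{\varphi_z}$ for all $z\in\D$, where $C$ is an operator
intertwining $\pi|_\K$ with $\pi_*|_\K$.
\end{enumerate}
In this case $C=\theta(0)$.
\end{lemma}

\begin{proof}
By the definition of $\Lambda$,
\[
(\pi_*\otimes\Lambda)(\varphi)^*\,M_\theta\,(\pi\otimes\Lambda)(\varphi)=M_\eta,
\qquad\text{where }\eta(z)=\theta(\varphi(z))^\varphi .
\]
So (i) and (ii) are equivalent. To get (iii) from (ii), put $z=0$ and take first
$\varphi\in\K$ and then $\varphi=\varphi_w$, $w\in\D$. Finally, assume (iii) and
let $w=\varphi^{-1}(z)$. As $\varphi_z\varphi$ sends $w$ to $0$, it equals
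$k\varphi_w$ for some $k\in\K$. Thus
$\theta(z)^\varphi=C^{k\varphi_w}=C^{\varphi_w}=\theta(w)$. Also
$\theta(0)=C^{\varphi_0}=C$, because $\varphi_0\in\K$.
\end{proof}

The last lemma records how a representation extends from a dense subspace.

\begin{lemma}\label{extend}
Let $V$ be a linear map from a vector space $\mathcal V$ onto a dense subspace of
a Hilbert space. Let $\tau(\varphi)$, $\varphi\in\Mob$, be linear maps of
$\mathcal V$ satisfying \eqref{rep} and $\tau(\id)=I$. Suppose that, for each
$v\in\mathcal V$, the function $\varphi\mapsto V\tau(\varphi)v$ is Borel and has
constant norm. Then $\hat\tau(\varphi)V=V\tau(\varphi)$ defines a representation
$\hat\tau$ with the same multiplier.
\end{lemma}

\begin{proof}
The map $Vv\mapsto V\tau(\varphi)v$ is well defined and isometric, and it maps
$V\mathcal V$ onto itself because $\tau(\varphi)$ is invertible. So it extends to
a unitary. Both \eqref{rep} and measurability pass to limits of sequences of
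vectors.
\end{proof}

\section{Associated representations and the product formula}

\subsection{The dilated representation}

\begin{theorem}\label{dil}
Let $\sigma$ be a representation with multiplier $m$, associated with a
contraction $T$. Then exactly one representation $\hat\sigma$ associated with $W$
extends $\sigma$. The equations
\begin{equation}\label{companions}
\pi(\varphi)D=D\,c(\varphi^{-1},T)\,\sigma(\varphi),\qquad
\pi_*(\varphi)D_*=D_*\,c(\varphi^{-1},T)^*\sigma(\varphi)
\end{equation}
define representations $\pi$ on $\cD$ and $\pi_*$ on $\cD_*$, both with
multiplier $mm_0$, and
\begin{equation}\label{key}
\hat\sigma\,\Phi=\Phi\,(\pi\otimes\Lambda),\qquad
\hat\sigma\,\Phi_*=\Phi_*\,(\pi_*\otimes\Lambda).
\end{equation}
In particular, $\hat\sigma$ has the form \eqref{dilation} with respect to the
decomposition in Proposition \textup{\ref{model}(b)}.
\end{theorem}

\begin{proof}
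Write $\psi=\varphi^{-1}$. Any $\hat\sigma$ as in the statement satisfies
\begin{equation}\label{lift}
\hat\sigma(\varphi)f(W)x=(f\circ\psi)(W)\,\sigma(\varphi)x,\qquad
f\in C(\T),\ x\in\cH ,
\end{equation}
and this proves uniqueness. For existence, note that
$\sigma(\varphi)^*E(f)\sigma(\varphi)=E(f\circ\varphi)$. Indeed, this holds by
hypothesis for $f=e_n$, $n\ge0$, and then for all $f\in C(\T)$ by taking adjoints
and limits. Since $\langle f(W)x,g(W)y\rangle=\langle E(\bar gf)x,y\rangle$, it
follows that \eqref{lift} preserves inner products. Apply Lemma \ref{extend} to
the algebraic tensor product of $C(\T)$ and $\cH$, with $V(f\otimes x)=f(W)x$ and
$\tau(\varphi)(f\otimes x)=(f\circ\psi)\otimes\sigma(\varphi)x$. We obtain a
representation $\hat\sigma$ with multiplier $m$ which satisfies \eqref{lift}. By
that equation, it extends $\sigma$ and is associated with $W$.

Now use \eqref{lift}, the relation $\sigma(\varphi)T=\psi(T)\sigma(\varphi)$ and
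its analogue for $T^*$, and Lemma \ref{identities} with $A=W$ and $B=T\oplus0$.
They give
\begin{align*}
\hat\sigma(\varphi)\Phi(Dx\otimes f)
&=(f\circ\psi)(W)\big(\psi(W)-\psi(T)\big)\sigma(\varphi)x\\
&=\Phi\big(Dc(\psi,T)\sigma(\varphi)x\otimes\Lambda(\varphi)f\big),\\[2pt]
\hat\sigma(\varphi)\Phi_*(D_*x\otimes f)
&=(f\circ\psi)(W)\big(I-\psi(W)\psi(T)^*\big)\sigma(\varphi)x\\
&=\Phi_*\big(D_*c(\psi,T)^*\sigma(\varphi)x\otimes\Lambda(\varphi)f\big).
\end{align*}
Taking norms, we see that \eqref{companions} defines isometries $\pi(\varphi)$
and $\pi_*(\varphi)$. They are onto, since $c(\psi,T)$ is invertible. The two
displayed equations now read \eqref{key}. So $\pi\otimes\Lambda$ and
$\pi_*\otimes\Lambda$ are copies of subrepresentations of $\hat\sigma$. As
$\Lambda$ is a representation with multiplier $m_0$, it follows that $\pi$ and
$\pi_*$ are representations with multiplier $m/m_0=mm_0$. Restricting \eqref{key}
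to $\cD\otimes H^2$ and $\cD_*\otimes H^2_-$ gives \eqref{dilation}.
\end{proof}

\begin{remark}
These are the representations of \cite{BHM}. Since
$c(\varphi^{-1},\varphi(z))\,c(\varphi,z)=m_0(\varphi,\varphi^{-1})$, we may
rewrite \eqref{companions} in the form given there:
\begin{align*}
\pi(\varphi)D&=m_0(\varphi,\varphi^{-1})\,D\sigma(\varphi)\,c(\varphi,T)^{-1},\\
\pi_*(\varphi)D_*&=m_0(\varphi,\varphi^{-1})\,D_*\sigma(\varphi)\,
\big(c(\varphi,T)^{-1}\big)^*.
\end{align*}
Also, $\zeta\,c(\psi,\zeta)\overline{\psi(\zeta)}=\overline{c(\psi,\zeta)}$ on
$\T$. Hence the unitary $e_{-n-1}\mapsto e_n$ carries $D_1^-(\varphi)$ to the
operator on $H^2$ which sends $f$ to
$z\mapsto\overline{c(\psi,\bar z)}\,f\big(\overline{\psi(\bar z)}\big)$, where
$\psi=\varphi^{-1}$. This is the realization of $D_1^-$ used in \cite{BHM}.
\end{remark}

\subsection{The product formula}

\begin{theorem}\label{main}
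Let $T$ be a cnu contraction with an associated representation $\sigma$, and let
$\pi,\pi_*$ be the compatible representations defined by \eqref{companions}. Then
the pure contraction $C=-T|_\cD:\cD\to\cD_*$ intertwines $\pi|_\K$ with
$\pi_*|_\K$, and the characteristic function of $T$ is
\[
\theta(z)=\pi_*(\varphi_z)^*\,C\,\pi(\varphi_z),\qquad z\in\D .
\]

Conversely, let $\pi,\pi_*$ be any compatible representations, and let $C$ be a
pure contraction intertwining $\pi|_\K$ with $\pi_*|_\K$. If
$\theta(z)=\pi_*(\varphi_z)^*C\pi(\varphi_z)$ is analytic on $\D$, then $\theta$
coincides with the characteristic function of a cnu contraction, and every such
contraction is an associator.
\end{theorem}

\begin{proof}
By \eqref{key}, the operator $\Phi_*^*\Phi=M_\theta$ intertwines
$\pi\otimes\Lambda$ with $\pi_*\otimes\Lambda$. Lemma \ref{cov} now gives the
first assertion.

For the converse, the values of $\theta$ are pure contractions. So, by Theorem
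\ref{exist}, $\theta$ coincides with the characteristic function of a cnu
contraction. Let $T$ be any such contraction. After transporting $\pi$, $\pi_*$
and $C$ by the two unitaries of the coincidence, we may assume that $\theta$ is
the characteristic function of $T$. On
$(\cD\otimes L^2)\oplus(\cD_*\otimes L^2)$ define
\[
\tau=(\pi\otimes\Lambda)\oplus(\pi_*\otimes\Lambda),\qquad
V(F\oplus G)=\Phi F+\Phi_*G .
\]
By compatibility, $\tau$ is a representation. By Proposition \ref{model}, $V$ has
dense range in $\hH$, and
\[
\|V(F\oplus G)\|^2=\|F\|^2+\|G\|^2+2\operatorname{Re}\langle M_\theta F,G\rangle .
\]
By Lemma \ref{cov}, the right hand side is invariant under $\tau$. So Lemma
\ref{extend} provides a representation $\hat\sigma$ on $\hH$ with
$\hat\sigma V=V\tau$. It is associated with $W$, because $WV=VM$ and $\tau$ is
associated with $M$.

Since $H^2$ and $H^2_-$ reduce $\Lambda$, each $\hat\sigma(\varphi)$ maps
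$\Phi(\cD\otimes H^2)$ and $\Phi_*(\cD_*\otimes H^2_-)$ onto themselves. By
Proposition \ref{model}(b), it maps $\cH$ onto itself. Thus
$\sigma=\hat\sigma|_\cH$ is a representation. Compressing the equation
$\hat\sigma(\varphi)^*W\hat\sigma(\varphi)=\varphi(W)$ to $\cH$, we get
$\sigma(\varphi)^*T\sigma(\varphi)=\varphi(T)$.
\end{proof}

\begin{remark}
The two constructions are inverse to each other. In the converse,
$\hat\sigma V=V\tau$ is just \eqref{key}, so the companions of $\sigma$ are the
given $\pi$ and $\pi_*$. On the other hand, \eqref{key} determines $\hat\sigma$,
and hence $\sigma$, by Proposition \ref{model}(c). So for a cnu contraction $T$,
the associated representations correspond bijectively to the compatible pairs
$(\pi,\pi_*)$ on $\cD,\cD_*$ for which $\theta$ satisfies Lemma \ref{cov}(iii).
\end{remark}

Finally, the condition on $\K$ may be deleted from the converse part of Theorem
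\ref{main}.

\begin{proposition}
Let $\pi,\pi_*$ be compatible representations, and let $C$ be an operator such
that $\theta(z)=\pi_*(\varphi_z)^*C\pi(\varphi_z)$ is analytic on $\D$. Then $C$
intertwines $\pi|_\K$ with $\pi_*|_\K$.
\end{proposition}

\begin{proof}
The maps $\varphi$ such that $\theta(z)^\varphi=\theta(\varphi^{-1}(z))$ for all
$z$ form a subgroup $\Gamma$ of $\Mob$. Put $t_w=\varphi_0\varphi_w$. Direct
multiplication gives
\begin{equation}\label{compose}
\varphi_z\,t_w=k\,\varphi_u,\qquad\text{where }\
u=t_w^{-1}(z)=\frac{z+w}{1+z\bar w},\quad
k(\zeta)=\frac{1+z\bar w}{1+\bar zw}\,\zeta .
\end{equation}
If $z\bar w$ is real, then $k=\id$, and so
$\theta(z)^{t_w}=C^{\varphi_u}=\theta(t_w^{-1}(z))$. For fixed $w$, both sides
are analytic in $z$ and agree on a diameter. Hence $t_w\in\Gamma$ for every $w$.
Multiplying \eqref{compose} on the left by $\varphi_0$ gives $t_zt_w=k\,t_u$, so
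that $k\in\Gamma$. As $z$ and $w$ vary, these rotations fill a neighbourhood of
the identity in $\K$. Therefore $\K\subseteq\Gamma$, and $\theta(0)^k=\theta(0)$
for all $k\in\K$. Since $\theta(0)=C^{\varphi_0}$ and $\varphi_0$ is an
involution in $\K$, we have $C=\theta(0)^{\varphi_0}=\theta(0)$.
\end{proof}

\end{document}
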